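\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}

\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}

\title[Variation of strong Harder--Narasimhan filtrations]{On the variation of strong Harder--Narasimhan filtrations}
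\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Langer, a torsion-free sheaf on a polarised variety in positive characteristic has a Frobenius pull-back whose Harder--Narasimhan factors are strongly semistable. We show that a single pull-back works for all polarisations in a rational polyhedral cone of movable classes, and that only finitely many filtrations occur. In particular, strong stability is an open condition on the polarisation, and Langer's invariant $L_{\max}$ is rationally piecewise linear. The results hold in every rank on every normal projective variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a normal projective variety of dimension $n$ over an algebraically closed field of characteristic $p>0$, let $F$ be its absolute Frobenius morphism, and let $E$ be a nonzero torsion-free sheaf on $X$. The subject of this paper is the way in which the instability of the sheaves
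$$E_e=F^{e*}E/\text{torsion},\qquad e\geq0,$$
depends on the polarisation.

As polarisations we allow all \emph{movable classes}, that is, homomorphisms $\alpha\colon\Cl(X)\to\R$ which are non-negative on effective divisors. Examples are products $L_1\cdots L_{n-1}$ of nef divisors and, when $X$ is smooth, the elements of the cone $\Mov(X)\subset N_1(X)_\R$ dual to the pseudo-effective cone. Frobenius pull-back need not preserve $\alpha$-semistability, and $E$ is called \emph{strongly $\alpha$-(semi)stable} if every $E_e$ is $\alpha$-(semi)stable.

There are two parameters here, $e$ and $\alpha$, and finiteness theorems are known for each of them separately. For fixed $\alpha$, the Harder--Narasimhan factors of $E_e$ are strongly semistable when $e\gg0$. This was proved by Langer for products of nef divisors, on smooth varieties in \cite[Theorem 2.7]{Lan04} and on normal varieties in \cite{Lan22}. Jovinelly, Lehmann and Riedl \cite{JLR26} treat nef curve classes on normal varieties. For a fixed sheaf and varying $\alpha$, Neumann \cite{Neu09} showed that the Harder--Narasimhan filtration changes along a locally finite system of walls in the interior of $\Mov(X)$, and Greb, Kebekus and Peternell \cite{GKP16} proved openness of stability there. These two works are set in characteristic zero, but the finiteness arguments apply to each individual $E_e$.

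The problem is to let both parameters vary. Langer's exponent depends on $\alpha$, and each Frobenius pull-back may create new walls. A priori these could accumulate, and the convex function
$$L_{\max,\alpha}(E)=\lim_{e\to\infty}p^{-e}\mu_{\max,\alpha}(E_e)$$
could have infinitely many pieces. Such behaviour does occur when other parameters vary. Monsky's quartics \cite{Mon98} show that strong semistability is not open in families, and that the exponent is not bounded by numerical invariants, see Example \ref{monsky}. Han's function, which measures the asymptotic instability of the syzygy bundle of $x^a,y^b,(x+y)^c$ on $\PP^1$, has infinitely many domains of linearity in $(a,b,c)$, see \cite{Han91,Mon06}.

Our main result is that the dependence on the polarisation is finite. By a \emph{rational polyhedral cone of movable classes} I mean a cone spanned by finitely many $\Z$-valued movable classes.

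\begin{thmA}
Let $\CC$ be a rational polyhedral cone of movable classes on $X$. There are an integer $e_0\geq0$ and a finite rational fan $\Sigma$ with support $\CC$ such that for every $\alpha\in\CC$:
\begin{enumerate}
\item the factors of the $\alpha$-Harder--Narasimhan filtration of $E_{e_0}$ are strongly $\alpha$-semistable;
\item this filtration depends only on the cone of $\Sigma$ which contains $\alpha$ in its relative interior;
\item $E$ is strongly $\alpha$-semistable, respectively strongly $\alpha$-stable, if and only if $E_{e_0}$ is $\alpha$-semistable, respectively $\alpha$-stable.
\end{enumerate}
\end{thmA}

For instance, $\CC$ can be chosen to contain $H^{n-1}$ for all $H$ in a given compact set of real ample classes. If $X$ is smooth, it can be chosen to contain any compact subset of the interior of $\Mov(X)$. If moreover the pseudo-effective cone is rational polyhedral, we may take $\CC=\Mov(X)$.

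\begin{corB}
The function $\alpha\mapsto L_{\max,\alpha}(E)$ on $\CC$ is the maximum of finitely many rational linear forms. The classes in $\CC$ for which $E$ is strongly semistable form a rational polyhedral cone, and those for which $E$ is strongly stable form an open subset of $\CC$.
\end{corB}

The cone $\CC$ is allowed to meet the boundary of the movable cone. This gives the following.

\begin{corC}
Let $f\colon X\to Y$ be a surjective morphism of normal projective varieties, and let $H$ and $A$ be ample Cartier divisors on $X$ and $Y$. Assume that either
\begin{enumerate}
\item $f$ is birational and $E=f^*G/\text{\rm torsion}$, where $G$ is strongly stable with respect to $A$, or
\item $\dim Y<\dim X$ and the restriction of $E$ to the generic fibre of $f$ is strongly stable with respect to $H$.
\end{enumerate}
Then $E$ is strongly stable with respect to $f^*A+\varepsilon H$ for $0<\varepsilon\ll1$.
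\end{corC}

To my knowledge, Theorem A and Corollary B were not known even for a segment of ample classes on a smooth surface, outside special situations such as those in which Frobenius pull-back preserves semistability \cite{MR83}.

For the proof, we record the ranks and normalised degrees of all subsheaves of $E_e$, with respect to all generators of $\CC$ at once, in a polyhedron $\Pi_e$. These polyhedra increase with $e$, and we must show that they stabilise. The usual tool for Frobenius instability is the second fundamental form of the canonical connection \cite{SB98,Sun99,Lan04}, which compares two consecutive pull-backs. I use Hasse derivatives of all orders. As in the theory of order sequences of St\"ohr and Voloch \cite{SV86}, the span of the derivatives of a subsheaf can grow only a bounded number of times. The new point is that this forces the normalised degree vector of a subsheaf to have an expansion in powers of $1/p$ with boundedly many terms, whose truncations lie in the earlier polyhedra. Dickson's lemma then gives stabilisation. Langer's theorem is not used.

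\subsection{Notation and conventions}

The ground field is $k$, the function field of $X$ is $K$, and $n\geq1$. All sheaves are coherent. For a prime divisor $P$ on $X$, the subscript $P$ denotes the stalk at its generic point. Thus $\OO_P$ is a discrete valuation ring, and $G_P$ is a free $\OO_P$-module if $G$ is torsion-free.

The class $c_1(G)\in\Cl(X)$ is the class of the determinant of $G$. For a movable class $\alpha$ and a nonzero torsion-free sheaf $G$, I write $\mu_\alpha(G)=\alpha(c_1(G))/\rk G$. The sheaf $G$ is \emph{$\alpha$-semistable} if $\mu_\alpha(G')\leq\mu_\alpha(G)$ for all $G'\subset G$ with $0<\rk G'<\rk G$, and \emph{$\alpha$-stable} if these inequalities are strict. Both notions are unaffected by changing $G$ in codimension two. Stability with respect to a divisor $H$ means $H^{n-1}$-stability.

The symbols $\N$ and $\R_+$ stand for the non-negative integers and reals. Inequalities and minima of vectors are taken componentwise, and $\one=(1,\dots,1)$.

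\section{Convex geometry}

We start from Dickson's lemma \cite{Dic13}, in two standard forms.

\begin{lem}\label{dickson}
Every infinite sequence $a_1,a_2,\dots$ in $\N^m$ has terms $a_i\leq a_j$ with $i<j$. Every set $S\subset\Z^m$ which is bounded above has a finite subset $S'$ such that each element of $S$ is less than or equal to an element of $S'$.
\end{lem}

\begin{de}\label{sparse}
A \emph{tower} is a sequence $Q_0\subset Q_1\subset\cdots$ of convex subsets of $\R^m$ such that $Q_0$ is bounded above and $Q_f-\R_+^m=Q_f$ for all $f$.

Fix a tower and positive integers $N,C,s$. A point $x\in\R^m$ is \emph{sparse of level $e$} if there are points $z_0,\dots,z_e$ with $z_e=x$ such that
\begin{enumerate}
\item $z_f\in Q_f$ and $Np^fz_f\in\Z^m$ for $0\leq f\leq e$,
\item $x\leq z_f+Cp^{-f}\one$ for $0\leq f\leq e$,
\item $z_f\neq z_{f-1}$ for at most $s$ values of $f$.
\end{enumerate}
\end{de}

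\begin{te}\label{tower}
Given a tower and $N,C,s$, there is an integer $e_0$ such that $Q_{e_0}$ contains all sparse points of all levels.
\end{te}

\begin{proof}
\noindent{\em Step 1}:
Let $x$ be sparse of level $e$. Let $f_1<\dots<f_l$ be the indices with $z_f\neq z_{f-1}$, and set $f_0=0$ and $C'=pC$. Then $l\leq s$ and $x=z_{f_l}$. Since $z_{f_i-1}=z_{f_{i-1}}$, condition (2) gives
\begin{equation}\label{close}
x\leq z_{f_{i-1}}+C'p^{-f_i}\one\qquad\text{for }1\leq i\leq l.
\end{equation}
Define
$$y_0=z_0,\qquad y_i=\min\{z_{f_i},\,y_{i-1}+C'p^{-f_i}\one\}.$$
Then $y_i\in Q_{f_i}$ because $y_i\leq z_{f_i}$, and $Np^{f_i}y_i\in\Z^m$ by induction. I claim that
\begin{equation}\label{close2}
x\leq y_{i-1}+C'p^{-f_i}\one\qquad\text{for }1\leq i\leq l.
\end{equation}
For $i=1$ this is \eqref{close}. If \eqref{close2} holds for some $i<l$, then together with \eqref{close} for $i+1$ it gives
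$$x\leq\min\{z_{f_i}+C'p^{-f_{i+1}}\one,\,y_{i-1}+C'p^{-f_i}\one\}\leq y_i+C'p^{-f_{i+1}}\one.$$
This proves the claim. Taking $i=l$ we find $y_l=x$, which is also true when $l=0$. Therefore
\begin{equation}\label{expansion}
x=y_0+\sum_{i=1}^lp^{-f_i}\eta_i,\qquad\text{where }\eta_i=p^{f_i}(y_i-y_{i-1}).
\end{equation}
Here $N\eta_i\in\Z^m$ and $\eta_i\leq C'\one$, and all the partial sums $y_i$ belong to $Q_e$.
\\[2mm]
\noindent{\em Step 2}:
Suppose that the theorem is false. Then there is an infinite sequence of sparse points in which each term lies outside $Q_e$ whenever $e$ is the level of an earlier term. Choose an expansion \eqref{expansion} for each of them. Passing to a subsequence, we may assume that $l$ is constant.

Let $B$ be an integer such that $B\one$ is an upper bound for $Q_0$. To each point attach the tuple of non-negative integers formed by
$$N(B\one-y_0),\qquad N(C'\one-\eta_i),\qquad f_i-f_{i-1}\qquad(1\leq i\leq l).$$
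By Lemma \ref{dickson} there are a term $x$, of level $e$ say, and a later term $x'$ whose data satisfy
$$y_0'\leq y_0,\qquad\eta_i'\leq\eta_i,\qquad f_i'-f_{i-1}'\geq f_i-f_{i-1}.$$
Set $\lambda_i=p^{f_i-f_i'}$ for $0\leq i\leq l$, and $\lambda_{l+1}=0$. Then $1=\lambda_0\geq\lambda_1\geq\dots\geq\lambda_{l+1}$, and
$$x'\leq y_0+\sum_{i=1}^lp^{-f_i'}\eta_i=y_0+\sum_{i=1}^l\lambda_i(y_i-y_{i-1})=\sum_{i=0}^l(\lambda_i-\lambda_{i+1})y_i.$$
The right hand side is a convex combination of points of $Q_e$. Hence $x'\in Q_e$, contrary to the choice of the sequence.
\end{proof}

\begin{ex}
Condition (3) cannot be dropped. For an irrational number $\theta$, put $z_f=p^{-f}\lfloor p^f\theta\rfloor$ and $Q_f=(-\infty,z_f]$. Every $z_e$ satisfies (1) and (2) with $N=C=1$, but the tower does not stabilise.
\end{ex}

\section{Harder--Narasimhan polyhedra}

From now on, fix $\Z$-valued movable classes $\alpha_1,\dots,\alpha_m$ which span $\CC$. For a Weil divisor $D$ write $d(D)=(\alpha_1(D),\dots,\alpha_m(D))\in\Z^m$.

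Let $r=\rk E$, let $V$ be the generic fibre of $E$, and let $V_e=K\otimes_{F^e,K}V$ be the generic fibre of $E_e$. Thus $fg^{p^e}\otimes v=f\otimes gv$ in $V_e$ for $f,g\in K$. Saturated subsheaves of $E_e$ correspond to $K$-subspaces $W\subset V_e$ through $E_W=E_e\cap W$. I write $c(W)=c_1(E_W)$ and $d(W)=d(c(W))$.

\begin{lem}\label{determinant}
Let $G$ and $G'$ be torsion-free sheaves of rank $\rho$, let $\varphi$ be an isomorphism between their generic fibres, and let $D$ be a Weil divisor. If $\varphi(G_P)\subset\OO_X(D)_P\cdot G'_P$ for all prime divisors $P$, then
$$d(c_1(G))\leq d(c_1(G'))+\rho\,d(D).$$
\end{lem}

\begin{proof}
The divisor of $\det\varphi$ has class $c_1(G')-c_1(G)$, and it becomes effective after adding $\rho D$.
\end{proof}

\begin{lem}\label{basic}
Fix $e\geq0$ and let $W,W'\subset V_e$ be subspaces.
\begin{enumerate}
\item The subspace $F^*W\subset V_{e+1}$ satisfies $c(F^*W)=p\,c(W)$.
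\item We have $d(W)+d(W')\leq d(W+W')+d(W\cap W')$.
\item There is a finite set $\WW_e$ of subspaces of $V_e$ such that every $W$ satisfies $d(W)\leq d(U)$ for some $U\in\WW_e$ with $\dim U=\dim W$.
\end{enumerate}
\end{lem}

\begin{proof}
Outside a subset of codimension two, $E_W$ is a subbundle of the vector bundle $E_e$, and there $F^*E_W=E_{F^*W}$. This gives (1). For (2), apply Lemma \ref{determinant} with $D=0$ to $E_W/E_{W\cap W'}\to E_{W+W'}/E_{W'}$.

For (3), identify $V_e$ with $K^r$ and choose an effective divisor $D$ such that $(E_e)_P\subset\OO_X(D)_P^{\oplus r}$ for all $P$. If $\dim W=\rho$, then some coordinate projection $W\to K^\rho$ is an isomorphism, so $d(W)\leq\rho\,d(D)$ by Lemma \ref{determinant}. Now use Lemma \ref{dickson} for each $\rho$.
\end{proof}

\begin{de}
For a subspace $W\subset V_e$, set $v(W)=p^{-e}d(W)$. The $e$-th \emph{Harder--Narasimhan polyhedron} of $E$ is
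$$\Pi_e=\conv\{(\dim W,v(W)):W\subset V_e\}-(\{0\}\times\R_+^m)\subset\R\times\R^m.$$
\end{de}

By Lemma \ref{basic} this is a rational polyhedron. Moreover $v(F^*W)=v(W)$, and so $\Pi_e\subset\Pi_{e+1}$.

For $\alpha\in\CC$, let $h_{e,\alpha}$ be the smallest concave function on $[0,r]$ with $h_{e,\alpha}(\dim W)\geq\alpha(c(W))$ for all $W\subset V_e$. If $\alpha=\sum t_i\alpha_i$ with $t\in\R_+^m$, then
\begin{equation}\label{polygon}
h_{e,\alpha}(\rho)=p^e\max\{t\cdot y:(\rho,y)\in\Pi_e\}.
\end{equation}
The next lemma is the familiar description of the Harder--Narasimhan polygon, compare \cite{Sha77,GKP16}. I include the argument because our polarisations are more general. The two endpoints count as vertices.

\begin{lem}\label{HN}
Each vertex of the graph of $h_{e,\alpha}$ equals $(\dim W,\alpha(c(W)))$ for exactly one subspace $W\subset V_e$. These subspaces belong to $\WW_e$, and the corresponding subsheaves form the $\alpha$-Harder--Narasimhan filtration of $E_e$.
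\end{lem}

\begin{proof}
Write $\delta(W)=\alpha(c(W))$, and let $\lambda\in\R$ not be a slope of $h_{e,\alpha}$. By Lemma \ref{basic}(3), the function $\delta(W)-\lambda\dim W$ attains its maximum on $\WW_e$. The maximising subspaces are those lying over one vertex, so they all have the same dimension. They are closed under sums by Lemma \ref{basic}(2). Hence there is only one of them, say $W_\lambda$. Every vertex arises in this way.

For two such numbers $\lambda>\lambda'$, put $b=\dim W_\lambda/(W_\lambda\cap W_{\lambda'})$. Then
$$\lambda b\leq\delta(W_\lambda)-\delta(W_\lambda\cap W_{\lambda'})\leq\delta(W_\lambda+W_{\lambda'})-\delta(W_{\lambda'})\leq\lambda'b,$$
so $b=0$. Thus the $W_\lambda$ form a flag. The slopes of its successive quotients are the slopes of $h_{e,\alpha}$, so they strictly decrease. The quotients are semistable because no intermediate subspace gives a point above the graph.
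\end{proof}

\section{Descent by differentiation}

This section is devoted to the following result, from which everything else will be deduced.

\begin{te}\label{stabilise}
There is an integer $e_0$ such that $\Pi_e=\Pi_{e_0}$ for all $e\geq e_0$.
\end{te}

Fix a separating transcendence basis $x_1,\dots,x_n$ of $K/k$. By Hensel's lemma there is a unique homomorphism of $k$-algebras
$$\tau\colon K\to K[[t_1,\dots,t_n]],\qquad\tau(f)=\sum_{a\in\N^n}\partial_a(f)t^a,$$
with $\partial_0=\mathrm{id}$ and $\tau(x_i)=x_i+t_i$. The maps $\partial_a$ are the \emph{Hasse derivatives}. For $a\in\N^n$, I write $|a|=\sum a_i$ and $\|a\|=\max a_i$.

If $q$ is a power of $p$, then $\tau(f^q)\equiv f^q$ modulo $(t_1^q,\dots,t_n^q)$, so $\partial_a$ is $K^q$-linear for $\|a\|<q$. Hence for $\|a\|<p^e$ the formula $\partial_a(f\otimes w)=\partial_a(f)\otimes w$ defines an additive operator on $V_e$. It satisfies the Leibniz rule
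\begin{equation}\label{leibniz}
\partial_a(fw)=\sum_{b\leq a}\partial_{a-b}(f)\,\partial_b(w)\qquad\text{for }f\in K,\ w\in V_e.
\end{equation}

We need two classical facts. The first is a form of Cartier descent, and the second is a form of Eisenstein's theorem on algebraic power series.

\begin{lem}\label{descent}
Let $W\subset V_e$ be a subspace and let $0\leq j\leq e$. Let $H_j(W)$ be the $K$-span of the vectors $\partial_a(w)$ with $w\in W$ and $\|a\|<p^j$. Then $H_j(W)=F^{j*}U$ for a subspace $U\subset V_{e-j}$.
\end{lem}

\begin{proof}
Set $q=p^j$ and identify $V_e$ with $K\otimes_{F^j,K}V_{e-j}$. For $\|a\|<q$ the operator $\partial_a$ acts through the first factor, since it is $K^q$-linear. The monomials $x^b$ with $\|b\|<q$ form a basis of $K$ over $K^q$, so each $w\in W$ can be written as $w=\sum_bx^b\otimes w_b$ with $w_b\in V_{e-j}$. Then
$$\partial_a(w)=\sum_{b\geq a}\binom ba x^{b-a}\otimes w_b.$$
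This system is triangular with ones on the diagonal. Hence the vectors $\partial_a(w)$ and the vectors $1\otimes w_b$ have the same span, and we take for $U$ the span of all the $w_b$.
\end{proof}

\begin{lem}\label{poles}
There is an effective Weil divisor $D$ on $X$ such that
$$\partial_a(\OO_P)\subset\OO_X(|a|D)_P$$
for all $a\in\N^n$ and all prime divisors $P$.
\end{lem}

\begin{proof}
First fix $y\in K$, and choose a polynomial $G$ over $k$ with $G(x,y)=0$ and $(\partial G/\partial y)(x,y)\neq0$. Put $z=\tau(y)-y$. Expanding $G(x+t,y+z)=0$, we get an equation
$$z=\sum c_{b,j}t^bz^j,\qquad c_{b,j}\in K,$$
where the sum is finite and every term has $b\neq0$ or $j\geq2$. Let $B_y$ be an effective divisor which bounds the poles of all the $c_{b,j}$.

I claim that for $a\neq0$ the poles of $\partial_a(y)$ are bounded by $(2|a|-1)B_y$. Indeed, $\partial_a(y)$ is a sum of terms $c_{b,j}\partial_{a^{(1)}}(y)\cdots\partial_{a^{(j)}}(y)$ with $a^{(i)}\neq0$ and $b+\sum a^{(i)}=a$. In each term $|a^{(i)}|<|a|$. By induction on $|a|$, its poles are bounded by $(1+2|a|-2|b|-j)B_y$. The claim follows because $2|b|+j\geq2$.

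Now cover $X$ by finitely many affine open sets $\Spec R$, and choose finitely many generators for each $k$-algebra $R$. Let $D$ satisfy $D\geq2B_y$ for all these generators $y$. Let $P$ be a prime divisor meeting $\Spec R$, let $\pi$ be a uniformiser of $\OO_P$, and let $\delta=\mult_PD$. The subring
$$S=\OO_P[[\pi^{-\delta}t_1,\dots,\pi^{-\delta}t_n]]\subset K[[t_1,\dots,t_n]]$$
contains the images under $\tau$ of the generators of $R$, hence it contains $\tau(R)$. If $f\in R$ is a unit in $\OO_P$, then $\tau(f)$ is a unit in $S$, since its constant term is $f$. Therefore $\tau(\OO_P)\subset S$, as required.
\end{proof}

Order $\N^n$ totally by comparing $\|a\|$ first and breaking ties lexicographically, and denote this order by $\prec$. Then $b\leq a$ implies $b\preceq a$, and each set $\{a:\|a\|<p^j\}$ is an initial segment.

\begin{de}
Let $W\subset V_e$ be a subspace, and let $a\neq0$ satisfy $\|a\|<p^e$. Let $W_{\prec a}$, respectively $W_{\preceq a}$, be the $K$-span of the vectors $\partial_b(w)$ with $w\in W$ and $b\prec a$, respectively $b\preceq a$. We call $a$ an \emph{order} of $W$ if $W_{\prec a}\neq W_{\preceq a}$. For $0\leq j\leq e$, let $O_j(W)$ be the set of orders with $\|a\|<p^j$, and let $\ell_j(W)$ be its cardinality.
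\end{de}

The zero subspace has no orders, and any $W$ has at most $r-\dim W$ of them. Thus $\ell_j(W)\leq r-1$. By \eqref{leibniz}, the operator $\partial_a$ induces a $K$-linear surjection
$$\varphi_a\colon W\to W_{\preceq a}/W_{\prec a}.$$
Let $N_a(W)$ be its kernel. If $a$ is an order, this is a proper subspace of $W$. It will be essential that these kernels do not depend on $j$.

\begin{lem}\label{key}
There is a positive integer $c_0$ such that for all $0\leq j\leq e$ and all subspaces $W\subset V_e$, writing $\ell=\ell_j(W)$, we have
\begin{align}
(\ell+1)\dim W&=\dim H_j(W)+\sum_{a\in O_j(W)}\dim N_a(W),\label{ranks}\\
(\ell+1)\,v(W)&\leq v(H_j(W))+\sum_{a\in O_j(W)}v(N_a(W))+c_0p^{j-e}\one.\label{degrees}
\end{align}
\end{lem}

\begin{proof}
Let $a\in O_j(W)$, and put $N_a=N_a(W)$ and
$$\rho_a=\dim W/N_a=\dim W_{\preceq a}/W_{\prec a}.$$
Let $D$ be as in Lemma \ref{poles}. For a prime divisor $P$ we have $(E_e)_P=\OO_P\otimes_{F^e}E_P$, so $\partial_a$ maps $(E_e)_P$ into $\OO_X(|a|D)_P\cdot(E_e)_P$. It therefore maps $(E_W)_P$ into $\OO_X(|a|D)_P\cdot(E_{W_{\preceq a}})_P$. Apply Lemma \ref{determinant} to the sheaves $E_W/E_{N_a}$ and $E_{W_{\preceq a}}/E_{W_{\prec a}}$ and to the isomorphism induced by $\varphi_a$. We obtain
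$$d(W)-d(N_a)\leq d(W_{\preceq a})-d(W_{\prec a})+\rho_a|a|\,d(D).$$

As $a$ runs through $O_j(W)$, the inclusions $W_{\prec a}\subset W_{\preceq a}$ form a chain from $W$ to $H_j(W)$. In particular $\sum\rho_a=\dim H_j(W)-\dim W$, which is \eqref{ranks}. We have $\sum\rho_a\leq r$ and $|a|\leq np^j$, so summing the inequalities gives
$$\ell\,d(W)-\sum d(N_a)\leq d(H_j(W))-d(W)+rnp^jd(D).$$
Dividing by $p^e$ yields \eqref{degrees} for any $c_0$ with $c_0\one\geq rn\,d(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stabilise}]
\noindent{\em Step 1}:
Fix $e$. For a subspace $W\subset V_e$ and $0\leq j\leq e$, define $u_j(W)\in\R^m$ by recursion on $\dim W$:
\begin{equation}\label{recursion}
u_j(W)=\frac{1}{\ell_j(W)+1}\Big(v(H_j(W))+\sum_{a\in O_j(W)}u_j(N_a(W))\Big).
\end{equation}
Observe that $u_j(0)=0$ and $u_0(W)=v(W)$. I claim that if $\dim W=\rho$, then
\begin{enumerate}
\item[(a)] $(\rho,u_j(W))\in\Pi_{e-j}$,
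\item[(b)] $(r!)^\rho p^{e-j}u_j(W)\in\Z^m$,
\item[(c)] $v(W)\leq u_j(W)+\rho c_0p^{j-e}\one$,
\item[(d)] $u_j(W)\neq u_{j-1}(W)$ for at most $r^\rho-1$ values of $j$.
\end{enumerate}
This is clear for $\rho=0$. In Steps 2 and 3, I assume that $\rho\geq1$ and that the claim holds in smaller dimensions. In particular it holds for $N_a(W)$ whenever $a$ is an order of $W$.
\\[2mm]
\noindent{\em Step 2}:
By Lemma \ref{descent} and Lemma \ref{basic}(1), the point $(\dim H_j(W),v(H_j(W)))$ lies in $\Pi_{e-j}$, and $p^{e-j}v(H_j(W))\in\Z^m$. By \eqref{ranks} and \eqref{recursion}, the point $(\rho,u_j(W))$ is the average of this point and of the points $(\dim N_a(W),u_j(N_a(W)))$ with $a\in O_j(W)$. This proves (a). It also proves (b), because $\ell_j(W)+1\leq r$ divides $r!$.

Write $\ell=\ell_j(W)$. By \eqref{degrees} and induction,
$$v(W)-u_j(W)\leq\frac{1+\ell(\rho-1)}{\ell+1}\,c_0p^{j-e}\one\leq\rho c_0p^{j-e}\one,$$
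which is (c).
\\[2mm]
\noindent{\em Step 3}:
If $O_j(W)=O_{j-1}(W)$, then $H_j(W)=H_{j-1}(W)$. Hence if $u_j(W)\neq u_{j-1}(W)$, there is an order $a$ of $W$ such that either $p^{j-1}\leq\|a\|<p^j$ or $u_j(N_a(W))\neq u_{j-1}(N_a(W))$. By induction each order accounts for at most $r^{\rho-1}$ values of $j$. There are at most $r-1$ orders, and $(r-1)r^{\rho-1}\leq r^\rho-1$. This proves (d).
\\[2mm]
\noindent{\em Step 4}:
Fix $\rho\in\{0,\dots,r\}$. The slices $Q_f=\{y\in\R^m:(\rho,y)\in\Pi_f\}$ form a tower, since $Q_0$ is bounded above by Lemma \ref{basic}(3). Set
$$N=(r!)^r,\qquad C=rc_0,\qquad s=r^r.$$
These numbers do not depend on $e$. For a subspace $W\subset V_e$ of dimension $\rho$, put $z_f=u_{e-f}(W)$. Then (a)--(d) show that $v(W)$ is sparse of level $e$ in the sense of Definition \ref{sparse}.

Apply Theorem \ref{tower} for each $\rho$. We get an integer $e_0$ such that $(\dim W,v(W))\in\Pi_{e_0}$ for all $e$ and all $W\subset V_e$. Therefore $\Pi_e\subset\Pi_{e_0}$ for all $e$.
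\end{proof}

\section{Varying the polarisation}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem A]
\noindent{\em Step 1}:
Let $e_0$ be any integer as in Theorem \ref{stabilise}, and let $\alpha\in\CC$. By \eqref{polygon} we have $h_{e_0+j,\alpha}=p^jh_{e_0,\alpha}$ for all $j\geq0$. Let
$$0=W_0\subset W_1\subset\dots\subset W_l=V_{e_0}$$
be the flag of the $\alpha$-Harder--Narasimhan filtration of $E_{e_0}$. By Lemma \ref{basic}(1), the subspaces $F^{j*}W_i$ lie over the vertices of the graph of $h_{e_0+j,\alpha}$. By Lemma \ref{HN} they give the Harder--Narasimhan filtration of $E_{e_0+j}$. Its factors agree outside codimension two with $F^{j*}(E_{W_i}/E_{W_{i-1}})$. Hence each $E_{W_i}/E_{W_{i-1}}$ is strongly $\alpha$-semistable, and (1) holds.
\\[2mm]
\noindent{\em Step 2}:
The $W_i$ belong to the finite set $\WW_{e_0}$. A subspace $W\in\WW_{e_0}$ is one of them if and only if the point $(\dim W,\alpha(c(W)))$ is at least as high as the points given by members of $\WW_{e_0}$ of the same dimension, and lies strictly above every segment joining the points given by a member of smaller and a member of larger dimension. These conditions depend only on the signs of $\alpha(\xi)$ for finitely many $\xi\in\Cl(X)$. The rational hyperplanes $\alpha(\xi)=0$ cut $\CC$ into a finite fan $\Sigma$ which satisfies (2).
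\\[2mm]
\noindent{\em Step 3}:
By Lemma \ref{basic}(1), if $E_{e+1}$ is $\alpha$-(semi)stable, then so is $E_e$. Together with (1), this proves the part of (3) on semistability. In particular, the classes in $\CC$ for which $E$ is strongly semistable form a cone $\mathcal S$ cut out by finitely many rational linear inequalities, one for each member of $\WW_{e_0}$.

For every $e$ and every subspace $0\neq W\subsetneq V_e$, the linear form $\alpha\mapsto\mu_\alpha(E_W)-\mu_\alpha(E_e)$ is non-positive on $\mathcal S$. Its zero set in $\mathcal S$ is therefore a face. The union of these faces is the set of classes in $\mathcal S$ for which $E$ is not strongly stable. The cone $\mathcal S$ has only finitely many faces, and $W$ and $F^*W$ define the same one. So after increasing $e_0$ we may assume that all of these faces are defined by subspaces of $V_{e_0}$. Then $\alpha$-stability of $E_{e_0}$ implies strong $\alpha$-stability of $E$. Steps 1 and 2 apply equally to the new $e_0$, and the proof is complete.
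\end{proof}

\begin{proof}[Proof of Corollary B]
By Theorem A and Lemma \ref{basic}(3),
$$L_{\max,\alpha}(E)=p^{-e_0}\max\{\mu_\alpha(E_W):0\neq W\in\WW_{e_0}\}.$$
The sheaf $E$ is strongly $\alpha$-semistable if and only if $\mu_\alpha(E_W)\leq\mu_\alpha(E_{e_0})$ for all nonzero proper subspaces $W\in\WW_{e_0}$. It is strongly $\alpha$-stable if and only if these finitely many inequalities are strict.
\end{proof}

\begin{proof}[Proof of Corollary C]
Set $\nu=\min\{\dim Y,n-1\}$, and let $\CC$ be spanned by the classes $\beta_i=(f^*A)^i\cdot H^{n-1-i}$ for $0\leq i\leq\nu$. In case (1) we have $\beta_\nu(D)=A^{n-1}\cdot f_*D$ for every Weil divisor $D$, and $f$ is an isomorphism over the complement of a subset of codimension two in $Y$. In case (2), $\beta_\nu$ is a positive multiple of the $H$-degree on the generic fibre. In both cases the hypothesis says that $E$ is strongly $\beta_\nu$-stable.

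The classes
$$\varepsilon^{\nu-n+1}(f^*A+\varepsilon H)^{n-1}=\sum_{i=0}^\nu\binom{n-1}{i}\varepsilon^{\nu-i}\beta_i$$
lie in $\CC$ and tend to a positive multiple of $\beta_\nu$ as $\varepsilon\to0$. We conclude by Corollary B.
\end{proof}

\begin{ex}\label{monsky}
Neither the exponent nor the position of the walls is controlled by numerical invariants. Let $p=2$. For each $b\geq2$, Monsky \cite{Mon98} gives a smooth plane quartic $\Gamma$ whose homogeneous coordinate ring has Hilbert--Kunz multiplicity $3+4^{-b}$. By \cite{Bre06,Tri05} this multiplicity equals $3+\gamma^2/16$, where $2^e\gamma$ is the difference of the Harder--Narasimhan slopes of $F^{e*}G$ for $e\gg0$, and $G=\Omega_{\PP^2}(1)|_\Gamma$. Thus $\gamma=2^{2-b}$.

Let $X=\Gamma\times\PP^1$ and $E=G\boxtimes(\OO\oplus\OO(1))$. Let $\alpha$ take the values $s$ and $t$ on the fibres of the first and second projections. For $e\gg0$ the Harder--Narasimhan slopes of $E_e$, divided by $2^e$, are
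$$-2s\pm\gamma s/2\qquad\text{and}\qquad-2s\pm\gamma s/2+t.$$
Hence there is a wall at $t=2^{2-b}s$. For $(s,t)=(1,2)$ the four factors have rank one, so $2^{e_0}\gamma\in\Z$ and $e_0\geq b-2$. The numerical Chern classes of $X$ and $E$ do not depend on $b$.
\end{ex}

\begin{re}
When the movable cone is not polyhedral, even the ordinary Harder--Narasimhan filtration can have infinitely many chambers, as Neumann observed in characteristic zero \cite{Neu09}. So one should not expect Theorem A(2) on the whole of such a cone. I do not know whether a single exponent as in Theorem A(1) exists there.
\end{re}

\end{document}
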